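\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\Cx{\mathbb{C}}\def\bF{\mathbb{F}}\def\bL{\mathbb{L}}
\def\g{\mathfrak{g}}\def\m{\mathfrak{m}}\def\n{\mathfrak{n}}\def\p{\mathfrak{p}}
\def\ff{\mathfrak{f}}\def\fu{\mathfrak{u}}\def\fr{\mathfrak{r}}\def\fS{\mathfrak{S}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}\def\cY{\mathcal{Y}}
\def\H{\mathrm{H}}\def\ten{\otimes}\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\ad{\mathrm{ad}}
\def\Spec{\mathrm{Spec}\,}\def\Log{\mathrm{Log}}\def\Fr{\mathrm{Fr}}\def\End{\mathrm{End}}
\def\sgn{\mathrm{sgn}}\def\tr{\mathrm{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
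\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{The sharp weight bound for deformations of semisimple representations of the fundamental group of an open variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Pr}, Pridham used weights to describe the hull of the deformation functor of a representation $\rho_0$ of the fundamental group of a smooth variety $X$. For open $X$, his conclusion is that equations of degree at most four suffice. He states this over $\Cx$ when $\ad\rho_0$ has relatively compact image (\cite{Pr} Theorem 1.5), and over $\bar\bF_q$ when $\ad\rho_0$ extends to a pure representation of the Weil group (\cite{Pr} Corollary 2.13).

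The number four goes back to Morgan \cite{Mo}, and was obtained for representations with finite image by Kapovich and Millson \cite{KM}. Lef\`evre \cite{Le} has since put mixed Hodge structures on the local rings at variations of Hodge structure, and Bakker, Brunebarbe and Tsimerman \cite{BBT} have put mixed twistor structures on them at all complex local systems. The existence of some positive grading on the hull over $\Cx$ is implicit in this work. On a compact K\"ahler manifold, Simpson \cite{Si} extended the quadraticity theorem of Goldman and Millson \cite{GM} to all semisimple representations. One might therefore expect the bound four to hold for all semisimple representations on open varieties.

This expectation is false, and \cite{Pr} Corollary 2.13 itself needs a further hypothesis. Its proof bounds the weights on $\H^2(X,\ad\rho_0)$ by four, but unipotent monodromy at infinity produces larger weights, as Hain notes for variations of Hodge structure in \cite{Ha1}. The correct bound depends on the number $\nu$ for which $\nu+1$ is the size of the largest Jordan block of the local monodromy of $\ad\rho_0$ at infinity.

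In Section \ref{alg}, I prove the following (Theorem \ref{main}). Let $X$ be a normal variety over any algebraically closed field, $l$ any prime invertible on $X$, and $\rho_0$ any $l$-adic representation with $\ad\rho_0$ semisimple. Then \emph{the hull is weighted homogeneous, with generators of weights between $1$ and $\nu+2$ and equations of weight, hence of degree, at most $\nu+4$}. No Frobenius structure or purity is assumed. Thus four suffices whenever the local monodromy is semisimple, and $2n+2$ always suffices for $\GL_n$.

The proof approximates $\rho_0$ by arithmetic representations. This strategy is due to Drinfeld \cite{Dr}, and the density statement needed is of the kind conjectured by Esnault and Kerz \cite{EK}. It rests on de Jong's conjecture \cite{dJ2}, which Gaitsgory \cite{Ga2} proved for odd $l$. I know no published proof of the density statement, or of de Jong's conjecture for $l=2$, so both are proved here as auxiliary results.

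In Section \ref{top}, I deduce the same theorem for the topological fundamental group, and then prove lower bounds. \emph{The weight bound $\nu+4$ is attained for $\nu=0$ and for every $\nu\ge3$} (Theorem \ref{sharp}); the value $\nu=1$ does not occur. Moreover, for each $\nu\ge2$ there is a pure representation, on a fixed smooth affine surface, whose hull needs an equation of degree at least $\nu+2$ in every minimal system of coordinates, homogeneous or not (Theorem \ref{degree}). Two questions are left open: the best weight bound when $\nu=2$, and the position between $\nu+2$ and $\nu+4$ of the best bound on ordinary degree.

\section{Representations of the Algebraic Fundamental Group}\label{alg}

Fix a connected normal variety $X$ over an algebraically closed field $k$, a prime $l$ invertible in $k$, and a finite extension $E$ of $\Q_l$. Let $G$ be an algebraic group over $E$ with Lie algebra $\g$, and let $\rho_0:\pi_1(X)\to G(E)$ be continuous. The deformations of $\rho_0$ over an Artinian local $E$-algebra $A$ with residue field $E$ form the set
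$$
\H^1(\pi_1(X),\exp(\g\ten\m_A)).
$$
This makes sense for any finite-dimensional Lie algebra $\g$ with a continuous action of $\pi_1(X)$, and we work in that generality. The functor has tangent space $\H^1(X,\g)$ and obstruction space $\H^2(X,\g)$ (\cite{Pr} \S2.2). It has a hull $R(\g)$, whose formation commutes with extension of $E$.

\begin{definition}
Let $\nu(\g)$ be the least $\nu\ge0$ with the following property: for every smooth curve $C\to X$ and every point at infinity of $C$, the elements of the inertia group act on $\g\ten\bar E$ with Jordan blocks of size at most $\nu+1$.
\end{definition}

\subsection{Weighted homogeneous rings}

In this subsection $E$ is any field of characteristic zero, and $R=P/J$, with $P=E[[x_1,\dots,x_r]]$ and $J\subset\m^2$. Such a presentation of $R$ is unique up to an automorphism of $P$.

\begin{definition}
Say that $R$ has \emph{type $(a,b)$} if the coordinates $x_i$ can be chosen, and given rational weights in $[1,a]$, so that $J$ is generated by weighted homogeneous polynomials of weight at most $b$. If the weights can be taken to be integers, say that $R$ has \emph{integral type $(a,b)$}.
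\end{definition}

These polynomials have degree at most $b$. Since monomials in $\m^d$ have weight at least $d$, type $(a,b)$ also implies the coordinate-free condition
\begin{equation}\label{order}
J\cap\m^d\subset\m J\qquad\text{for all }d>b.
\end{equation}

\begin{lemma}\label{trunc}
Let $\Omega\supset E$ be algebraically closed. Suppose that for every $n$ the following holds:
\begin{quote}
$(*_n)$ There is an $\Omega$-algebra $Q$ of integral type $(a,b)$ with $(R/\m^n)\ten\Omega\cong Q/\m^n$.
\end{quote}
Then $R$ has type $(a,b)$, and has integral type $(a,b)$ over a finite extension of $E$.
\begin{proof}
For $n\ge2$, let $\cG_n$ be the algebraic group of automorphisms of $P/\m^n$ preserving the image of $J$. The maps $\cG_{n+1}\to\cG_n$ have unipotent kernels. The images of the $\cG_{n'}$ in $\cG_n$ stabilise to a subgroup $\cG_n'$, and the maps $\cG'_{n+1}\to\cG'_n$ are surjective. A maximal torus $T$ of $\cG_2'$ defined over $E$ can thus be lifted successively, giving an action of $T$ on $P$ which preserves $J$.

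Take $n$ so large that $\cG_n$ has image $\cG'_2$ and, by Artin--Rees, that $J\cap\m^n\subset\m J$. Then $T$ is a maximal torus of $\cG_n$. The grading of $Q$ gives a cocharacter $\lambda$ of $\cG_n$ over $\Omega$, which we conjugate into $T$. Its weights on $\m/\m^2$ lie in $[1,a]$, and its weights on
$$
(J+\m^n)/(\m J+\m^n)=J/\m J
$$
are at most $b$. Now $\lambda$ is defined over the splitting field of $T$. The average of its Galois conjugates is a fractional cocharacter defined over $E$ which satisfies the same inequalities. In either case, lift homogeneous bases of $\m/\m^2$ and $J/\m J$ to homogeneous elements.
\end{proof}
\end{lemma}

\subsection{Reduction to a finite field}

Choose a connected Galois \'etale cover $X'\to X$ such that $\pi_1(X')$ acts on $\g$ through its maximal pro-$l$ quotient $\Pi'$, and set
$$
\Pi=\pi_1(X)/\ker(\pi_1(X')\to\Pi').
$$
Since $\H^1(X',\bF_l)$ is finite, $\Pi$ is topologically finitely generated. Compact subgroups of unipotent $l$-adic groups are pro-$l$, so the hull of any Lie algebra with an action of $\Pi$ may be calculated using $\Pi$ in place of $\pi_1(X)$.

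\begin{lemma}\label{spec}
Spread $X'\to X$ out over $S=\Spec k_0$, for a sufficiently large finitely generated $\Z[1/l]$-algebra $k_0\subset k$. For every closed point $s\in S$, the fibre $X_{\bar s}$ is connected and normal, is proper if $X$ is, and has the same group $\Pi$. The value of $\nu(\g)$ on $X_{\bar s}$ is at most its value on $X$.
\begin{proof}
Only the claims about $\Pi$ and $\nu$ need comment. By generic base change (\cite{SGA}, Finitude), we may assume that the higher direct images of $\bF_l$ from $X'_S$ to $S$ are lisse and commute with base change. If $\tilde S$ is the strict henselisation at $\bar s$, the maps $X'_{\bar s}\to X'_{\tilde S}\leftarrow X'$ are then isomorphisms on $\bF_l$-cohomology. On pro-$l$ fundamental groups they are therefore bijective on $\H^1$ and injective on $\H^2$, so they are isomorphisms (\cite{NSW} \S I.6). This identifies the groups $\Pi$.

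By \cite{dJ1}, take an alteration $Y\to X'$, with $Y$ the complement of a strict normal crossings divisor in a smooth projective variety $\bar Y$. At a point lying on $r$ branches, the local fundamental group maps to $\Pi'$ through $\Z_l(1)^r$, with standard generators $T_1,\dots,T_r$. Every curve in $X$ lifts to $Y$ after a finite cover, and curves in $\bar Y$ realise all orders of contact with the branches. Taking non-zero powers does not change the size of the largest Jordan block. Hence $\nu$ is computed by the elements $\prod T_i^{a_i}$, for positive integers $a_i$. We may assume that $\bar Y-Y$ spreads out to a relative normal crossings divisor. By Abhyankar's lemma, each such element for the special fibre is then conjugate to one for the generic fibre.
\end{proof}
\end{lemma}

Until Theorem \ref{main}, assume that $k=\bar\bF_q$ and that $X'\to X$ is defined over $\bF_q$. We enlarge $\bF_q$ whenever convenient. Conjugation by a lift of geometric Frobenius gives an automorphism $\phi$ of $\Pi$.

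\subsection{Periodic representations}

\begin{definition}
A continuous representation $\rho$ of $\Pi$ is \emph{periodic} if $\rho\circ\phi^N\cong\rho$ for some $N\ge1$.
\end{definition}

\begin{lemma}\label{pure}
Let $V$ be a semisimple periodic representation over $\bar E$. After enlarging $\bF_q$, it extends to a representation of the Weil group which is pure of weight $0$, and whose image lies in the Zariski closure of the image of $\Pi$. The weights on $\H^1(X,V)$ are then at least $1$.
\begin{proof}
Enlarging $\bF_q$, extend each isomorphism class of irreducible constituent to the Weil group, and twist it to have determinant of finite order (\cite{Weil2} 1.3.4). It is then pure of weight $0$, by \cite{La} Theorem VII.6 and its extension to normal varieties in \cite{De} \S1.

The Zariski closure $L$ of the image of $\Pi$ has semisimple identity component (\cite{Weil2} 1.3.9), and so has finite outer automorphism group. Some power of Frobenius therefore equals $sz$, with $s\in L$ and $z$ centralising $L$. On each constituent $z$ is a scalar, and taking determinants shows that it is a root of unity. Thus a further power of Frobenius lies in $L$.

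As $X$ is normal, $\H^1(X,V)$ injects into $\H^1$ of the smooth locus, where \cite{Weil2} 3.3.5 applies.
\end{proof}
\end{lemma}

\begin{proposition}\label{arith}
There are finitely many elements $T_i\in\Pi$, each in the inertia group of a point at infinity of a curve in $X$, with the following property. Let $\g$ be a Lie algebra over $\bar E$ with an action of $\Pi$, whose underlying representation is semisimple and periodic. If the Jordan blocks of the $T_i$ on $\g$ have size at most $\nu+1$, then $R(\g)$ has integral type $(\nu+2,\nu+4)$. If $X$ is proper, it has type $(1,2)$.
\begin{proof}
By \cite{dJ1}, choose a proper hypercovering $Y_\bullet\to X$, with $Y_0\to X$ factoring through $X'$, and with each $Y_a$ the complement of a strict normal crossings divisor in a smooth projective $\bar Y_a$. For $a\le2$, choose a point $y$ in each connected boundary stratum of $\bar Y_a$, and a smooth curve through $y$ transverse to every branch. Let the $T_i$ generate the images in $\Pi'$ of the resulting inertia groups.

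Give $\g$ the Weil structure of Lemma \ref{pure}. Frobenius fixes every $\Pi$-invariant tensor, so it preserves the bracket. By \cite{Weil2} 1.8.4, a Frobenius element in the decomposition group of the chosen curve at $y$ acts on $\g$ with weights in $[-\nu,\nu]$. Write $j:Y_a\to\bar Y_a$. If $y$ lies on $r$ branches, then
$$
(R^bj_*\g)_y=\H^b(\Z_l(1)^r,\g).
$$
An open subgroup of $\Z_l(1)^r$ acts unipotently, so the weights here occur among those of $\g\ten\Lambda^b(\Q_l(-1)^r)$, and are at most $\nu+2b$. The sheaf $R^bj_*\g$ is mixed, and is lisse on each stratum by tameness, so this bound holds at every point (\cite{Weil2} 6.1.2, 3.4.1).

By \cite{Weil2} 3.3.1, $\H^c(\bar Y_a,R^bj_*\g)$ has weights at most $\nu+2b+c$. Hence $\H^i(Y_a,\g)$ has weights at most $\nu+2i$. By cohomological descent, so does $\H^i(X,\g)$ for $i\le2$. If $X$ is proper, the weights on $\H^i(X,\g)$ are at most $i$.

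We conclude as in \cite{Pr} Theorem 2.11. Frobenius acts on the deformation functor, and this action lifts to an automorphism of $P$ preserving $J$, where $R(\g)=P/J$. Its generalised eigenspaces, grouped by weight, give a grading of $P$ for which $J$ is homogeneous. The maps $(\m/\m^2)^\vee\cong\H^1(X,\g)$ and $(J/\m J)^\vee\hookrightarrow\H^2(X,\g)$ are equivariant, which gives the stated bounds.
\end{proof}
\end{proposition}

\subsection{Representations to $\GL_n(\bF((t)))$}

The next theorem is de Jong's conjecture. For odd $l$ it is the main result of \cite{Ga2}. The proof below works for all $l$; it specialises the construction of \cite{FGV} from coefficients of characteristic zero. Its notation is not used elsewhere.

\begin{theorem}\label{dejong}
Let $C_0$ be a smooth geometrically connected curve over $\bF_q$, let $C=C_0\ten\bar\bF_q$, and let $K=\bF((t))$, with $\bF$ finite of characteristic $l\nmid q$. If $r:W(C_0)\to\GL_n(K)$ is continuous and absolutely irreducible on $\pi_1(C)$, then $r(\pi_1(C))$ is finite.
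\end{theorem}

We begin with reductions. Inertia groups act quasi-unipotently, and hence through finite groups, since $K$ has characteristic $l$. Passing to a finite cover, enlarging $\bF_q$ and $K$, and taking irreducible constituents, we may assume that $C_0$ is projective. Class field theory settles the case $n=1$, so assume that $n$, and hence the genus $g$, is at least $2$.

After a constant twist, $\det r$ takes values in $\bF^\times$. The image of $r$ normalises the order spanned by $r(\pi_1(C))$, so it is bounded, and we take it to lie in $\GL_n(\bF[[t]])$. Assume that $q$ is an even power of the prime $p$, and that $\bF$ contains the $p$th roots of unity. Put $\cO=W(\bF)$ and $E=\cO[1/l]$.

Let $R^\square$ be the universal lifting ring over $\cO$ of the reduction of $r|_{\pi_1(C)}$ modulo $t$, with universal lift $r^u$, and put $R=R^\square[[t]]$. Then $r$ gives a surjection $R\to\bF[[t]]$, with kernel $\p$. Lift $r(\phi)$ to $\tilde g\in\GL_n(\cO[[t]])$, where $\phi$ is a lift of geometric Frobenius. The formula
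$$
\Phi(r^u(\gamma))=\tilde g^{-1}r^u(\phi\gamma\phi^{-1})\tilde g
$$
defines an $\cO[[t]]$-automorphism $\Phi$ of $R$ which is trivial modulo $\p$. Letting $\phi$ act by $\tilde g\Phi$ gives the local system $\cV=R^n$ a semilinear Frobenius structure, which reduces to $r$ modulo $\p$.

By Grothendieck's specialisation theorem, applied to the cover trivialising $r$ modulo $t$, the ring $R^\square$ is a completed local ring of the fibre over $1$ of the product of commutators $\GL_n^{2g}\to\SL_n$ over $\cO$. This map is smooth at absolutely irreducible points, since the image of its differential is the annihilator of the centraliser under the trace form. By excellence, $R_\p$ is flat over $\cO$, and $R_\p/l$ and $R_\p$ are regular. We replace $R$ by its quotient by $l$-power torsion, which does not alter $R_\p$.

Let $\cS\in D^b_c(C_0^d,E)$ be equivariant for the symmetric group $\fS_d$. A family $\mathbf g=(g_x)$ of matrices in $\GL_n(\bar E)$, indexed by the closed points of $C_0$, defines a Weil sheaf on each closed point. It therefore defines a sheaf $\mathbf g^{\boxtimes d}$ on the fibre $C^d_D$ of $C^d\to C^{(d)}$ over each rational point $D$. Set
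$$
\Theta_\cS(\mathbf g)=\sum_{D\in C_0^{(d)}(\bF_q)}\tr\big(\Fr,R\Gamma(C_D^d,\cS\ten\mathbf g^{\boxtimes d})^{\fS_d}\big).
$$

\begin{lemma}\label{key}
The function $\Theta_\cS$ is a polynomial over $\cO$ in the entries of the $g_x$. If $\H^*(C^d,\cS\ten V^{\boxtimes d})^{\fS_d}=0$ for every irreducible $\bar E$-local system $V$ of rank $n$ on $C$, then $\Theta_\cS$ vanishes in $K$ at $g_x=r(\Fr_x)$.
\begin{proof}
For a finite $R_\p$-module $M$ with a $\Phi$-semilinear automorphism, put
$$
\chi(M)=\sum_i(-1)^i\tr\big(\Phi,\mathrm{Tor}_i^{R_\p}(M,K)\big)\in K.
$$
This is additive. If $lM=0$, the two homology modules of $M\ten^L_{R_\p} R_\p/l$ are both equivariantly isomorphic to $M$. Since $R_\p/l$ is regular, their contributions are defined and cancel, so $\chi(M)=0$. Thus $\chi$ is defined on the quotient category by modules of $l$-power torsion. That category is $\Q$-linear, so taking $\fS_d$-invariants is exact there.

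Choose an integral model of $\cS$. The limit over the finite quotients of $R$ gives a perfect complex $R\Gamma(C^d,\cS\ten\cV^{\boxtimes d})$ of $R$-modules, compatible with change of coefficients. Let $\chi(\cS)$ be the alternating sum of $\chi$ on the $\fS_d$-invariants of its cohomology at $\p$. The locus in $\Spec R$ where $\cV$ is absolutely irreducible is open and contains $\p$. Under the hypothesis, the invariant part of the complex has zero fibre at each closed point of the Jacobson scheme $\Spec R[1/l]$ in this locus. It therefore vanishes over $R_\p[1/l]$, and $\chi(\cS)=0$.

It remains to show, for every $\cS$, that $\Theta_\cS$ is integral and that $\chi(\cS)=\Theta_\cS((r(\Fr_x))_x)$. Both sides are additive for truncation and stratification. So take $\cS$ to be a lisse sheaf of free $\cO$-modules on the preimage of a stratum $Y_0\subset C_0^{(d)}$, extended by zero, where this preimage is finite \'etale over $Y_0$ up to universal homeomorphism.

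Let $\cF$ be the $\fS_d$-invariants in the direct image of $\cS\ten\cV^{\boxtimes d}$ on $Y$. On choosing bases in the stalks of $\cV$, the stalk of $\cF$ at $D$ becomes $N_D\ten_\cO R$. Here $N_D$ is the lattice of invariants formed with $\cO^n$ in place of $\cV$, a polynomial representation over $\cO$ of a product of copies of $\GL_n$. Hence $\cF$ is a lisse sheaf of free $R$-modules, the $D$-term of $\Theta_\cS$ is a polynomial over $\cO$, and its value at $(r(\Fr_x))$ is the trace of Frobenius on $\cF_D\ten K$. The hyper-Tor spectral sequence gives
$$
\chi(\cS)=\tr(\Fr,R\Gamma_c(Y,\cF)\ten_R^LK).
$$
Now apply the trace formula over the rings $\bF[t]/t^j$ (\cite{SGA}, Rapport 4.10).
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{dejong}]
Fix a non-trivial character $\psi:\bF_q\to\cO^\times$. To a family $\mathbf g$, the Fourier--Whittaker series attaches a function $f_{\mathbf g}(M,s)$ of a rank $n$ bundle $M$ and a non-zero rational map $s:\Omega^{n-1}\to M$ (\cite{FGKV} \S2). Its values are polynomials over $\cO$ in the entries of the $g_x^{\pm1}$. It is cuspidal, has first Whittaker coefficient a power of $q$, and has Hecke eigenvalues $q_x^{-i(i-1)/2}\tr\Lambda^ig_x$. These identities have only powers of $p$ as denominators, so they persist for the $K$-valued function $f$ obtained by setting $g_x=r(\Fr_x)$.

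We show that $f$ is independent of $s$, using Laumon's complex
$$
\cS'_V=\tilde\nu_!(\alpha^*\mathcal L_V\ten\mathrm{ev}^*\mathcal I_\psi)
$$
on the stack of pairs $(M,s)$ with $s$ regular (\cite{FGV} \S3.1). Here $\tilde\nu$ is representable, $\mathcal I_\psi$ is the Artin--Schreier sheaf, and $\mathcal L_V$ is Laumon's sheaf on the stack $\mathrm{Coh}_0^d$ of torsion sheaves of length $d$. Up to shifts and twists, it has three properties.
\begin{enumerate}
\item Let $\mathrm{Spr}$ be the direct image on $\mathrm{Coh}^d_0\times_{C^{(d)}}C^d$ of the constant sheaf on the stack of complete flags of torsion sheaves. By smallness it is $\fS_d$-equivariant, and $\mathcal L_V=(\mathrm{pr}_{1!}(\mathrm{Spr}\ten V^{\boxtimes d}))^{\fS_d}$.
\item The trace function of $\cS'_V$ is $f_{\mathbf g}$, where $g_x$ is Frobenius on $V_x$. This is the main theorem of \cite{FGKV}. It is reduced there to a local identity at each $x$, valid for arbitrary $g_x$ (\S\S4--5), so it is an identity of polynomials in $\mathbf g$.
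\item If $V$ is irreducible of rank $n$ on $C$, then $\cS'_V$ is constant in $s$ once $M$ has been twisted by a sufficiently positive divisor, independent of $V$. This is the descent theorem of \cite{FGV} \S6, whose hypothesis is proved in \cite{Ga1}. No Weil structure on $V$ is needed.
\end{enumerate}
Take $s,s'$ linearly independent over $\bF_q$. Twisting $M$ multiplies $f$ by a constant, so we may assume that $s,s'$ are regular and that (3) applies. Put $s_u=s+u(s'-s)$ for $u\in\mathbb A^1$. For $c\in\bF_q^\times$, property (3) gives
$$
R\Gamma_c(\mathbb A^1,\cS'_V(M,s_u)\ten\mathcal I_\psi(cu))=0.
$$
By (1) and the projection formula, the left side is $R\Gamma(C^d,\cS\ten V^{\boxtimes d})^{\fS_d}$, where $\cS$ is the direct image with compact supports of $\alpha^*\mathrm{Spr}\ten\mathcal I_\psi(\mathrm{ev}+cu)$ on $C_0^d$. By (2), $\Theta_\cS(\mathbf g)$ is a unit times $\sum_u\psi(cu)f_{\mathbf g}(M,s_u)$. Lemma \ref{key} and Fourier inversion on $\bF_q$ now give $f(M,s)=f(M,s')$. Proportional $s,s'$ may both be compared with a third map.

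Thus $f$ is a non-zero unramified cusp form, with central character valued in $\bF^\times$. Cusp forms are supported on a fixed finite set of bundles modulo twisting (\cite{Har}; the argument needs only that $p$ be invertible). So $f$ lies in a finite-dimensional Hecke module defined over $\bF$, and $\tr\, r(\Fr_x)\in\bF$ for every $x$. By Chebotarev, all traces of $r$ lie in $\bF$. An absolutely irreducible group with finitely many traces is finite, by Burnside's argument.
\end{proof}

\subsection{Density of periodic representations}

Return to $\Pi$ and $\g$. Put $d=\dim\g$, and let $\cO$ be the ring of integers of $E$. Let $\cR$ be the universal deformation ring over $\cO$ of the residual determinant of $\g$, in the sense of Chenevier. It is Noetherian, and is topologically generated by the coefficients of characteristic polynomials (\cite{Ch} \S3).

The Cayley--Hamilton quotient $\cA$ of $\cR[[\Pi]]$ is a finite $\cR$-module, and $\Pi\to\cA^\times$ is continuous (\cite{WE} Proposition 3.6). A determinant over an algebraically closed field comes from a unique semisimple representation (\cite{Ch} Theorem 2.12). A continuous homomorphism from $\cR$ to a local field therefore gives a continuous semisimple representation of $\Pi$ over a finite extension.

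After enlarging $\bF_q$, the automorphism $\phi$ fixes the residual determinant and induces an $\cO$-automorphism $\Phi$ of $\cR$. Let $I_N$ be the ideal generated by all $\Phi^Na-a$.

\begin{lemma}\label{fixed}
The ring $\cR/I_N$ is finite over $\cO$, and $(\cR/I_N)[1/l]$ is reduced.
\begin{proof}
The Frattini subgroup of $\Pi'$ is open. Bertini's theorem, applied to the corresponding cover of $X$, gives a smooth curve $C\to X$ with $\pi_1(C)\to\Pi$ surjective.

If $\cR/(I_N,l)$ were infinite, it would have a one-dimensional integral quotient. This would give a periodic semisimple representation of $\Pi$ over a local field of characteristic $l$. Each absolutely irreducible constituent extends to a Weil group of $C$, so has finite image by Theorem \ref{dejong}. All characteristic polynomials would then have constant coefficients, which is absurd.

For the second claim, take an $\cO$-algebra map $\cR/I_N\to\bar E[\varepsilon]/\varepsilon^2$, with trace $\tau+\varepsilon\tau'$. In characteristic zero the trace determines the map, so we must show that $\tau'=0$. Let $V$ be the semisimple representation with trace $\tau$, and put
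$$
\cB=\bar E[\Pi]/\{a:\tau(ab)=\tau'(ab)=0\text{ for all }b\}.
$$
This is a subquotient of $\cA\ten_\cR\bar E[\varepsilon]/\varepsilon^2$, so is finite-dimensional. The ideal $\fr=\ker(\cB\to\End V)$ is nilpotent, by Cayley--Hamilton.

Replace $N$ by a multiple. By Lemma \ref{pure}, $\phi^N$ then acts on $\cB/\fr$ as conjugation by a unit which defines a pure Weil structure on $V$. Correcting $\phi^N$ by a lift of this unit gives an automorphism $\sigma$ of $\cB$ which preserves $\tau'$ and is trivial modulo $\fr$. Since $\cB/\fr$ is semisimple, there is an injection
$$
\mathrm{Hom}_{\text{bimodules}}(\fr/\fr^2,\End V)=\mathrm{Ext}^1_\cB(V,V)\hookrightarrow\H^1(X,\End V),
$$
intertwining $\sigma^{\pm1}$ with Frobenius. So the eigenvalues of $\sigma$ on $\fr/\fr^2$ have non-zero weights, all of the same sign. The same follows for each $\fr^i/\fr^{i+1}$. Hence $\fr=(\sigma-1)\fr$, and $\tau'$ kills $\fr$.

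For an idempotent $e\in\cB$, the pseudocharacter identity reads $\prod_{i=0}^d(\tau(e)+\varepsilon\tau'(e)-i)=0$, so $\tau'(e)=0$. Idempotents span $\cB/\fr$ and lift to $\cB$, so $\tau'=0$.
\end{proof}
\end{lemma}

\begin{proposition}\label{dense}
Let $B$ be a quotient of $\cR$ which is a domain of characteristic zero, and is stable under a power of $\Phi$. Then the closed points given by periodic representations are dense in $\Spec B[1/l]$.
\begin{proof}
Replace $\Phi$ by that power, and let $\dim B=e+1$. Suppose that $h\ne0$ vanishes at all periodic points. We make three choices independent of $N$.
\begin{itemize}
\item Take $m$ topological generators of $B$ over $\cO$. Each $I_NB$ is then generated by $m$ elements.
\item Take a Noether normalisation $\cO[[t_1,\dots,t_e]]\subset B$, and $\delta\ne0$ annihilating its module of relative differentials.
\item Take $c\ne0$ annihilating $((u_1,\dots,u_e):u_{e+1})/(u_1,\dots,u_e)$ for every system of parameters $u_1,\dots,u_{e+1}$. A product of non-zero annihilators of the modules $\H^i_\m(B)$, $i\le e$, will do (\cite{BH} \S8.1).
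\end{itemize}
Fix $N$, and write $I=I_NB$. By Lemma \ref{fixed}, $B/(I^2,l)$ is Artinian. By prime avoidance for cosets, we may choose successively
$$
u_i\in\Phi^Nt_i-t_i+I^2
$$
so that $l,u_1,\dots,u_e$ is a system of parameters. Put $U=(u_1,\dots,u_e)\subset I$.

The map $a\mapsto\Phi^Na-a$ is a continuous derivation $B\to I/(U+I^2)$. It kills the $t_i$, and its image generates the target. Hence $\delta I\subset U+I^2$. The determinant trick, applied to $I/U$, gives $v\in\delta^m+I$ with $vI\subset U$.

Since $(B/I)[1/l]$ is a product of fields, $l^sh\in I$ for some $s\ge1$. Thus $l^shv\in U$, so $chv\in U$, and $ch\delta^m\in I$. This holds for every $N$. But $\Phi$ has finite order on each finite ring $B/\m^j$, so $\bigcap_NI_NB=0$, a contradiction.
\end{proof}
\end{proposition}

\subsection{Structure of the hull}

\begin{theorem}\label{main}
Let $X$ be a connected normal variety over an algebraically closed field in which $l$ is invertible. Let $\rho_0:\pi_1(X)\to G(E)$ be continuous, with $\g$ a semisimple representation of $\pi_1(X)$, and put $\nu=\nu(\g)$. Then the hull has the form
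$$
E[[x_1,\dots,x_r]]/(f_1,\dots,f_s),\qquad r=\dim\H^1(X,\g),
$$
where the $x_i$ have rational weights in $[1,\nu+2]$, and the $f_j$ are weighted homogeneous of weight at most $\nu+4$. Over a finite extension of $E$, the weights may be taken to be integers. If $X$ is proper, the $f_j$ may be taken to be quadratic forms.
\begin{proof}
By Lemma \ref{spec}, take $k=\bar\bF_q$. Let $(a,b)=(\nu+2,\nu+4)$, or $(1,2)$ if $X$ is proper. By Lemma \ref{trunc}, it suffices to prove $(*_n)$ for each $n$, with $\Omega=\bar E$. Suppose that it fails for some $n$.

Let $\g^{(j)}$ be $\g$ with its action composed with $\phi^j$. These Lie algebras all have the same hull. They also have the same $\nu$, because Galois conjugation permutes the curves in $X$. Let $\Spec B$ be an irreducible component of the closure of the corresponding points of $\Spec\cR$. It is stable under a power of $\Phi$, and those of the points which lie on it are dense in it.

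Let $\cY$ be the affine scheme of finite type over $B[1/l]$ which parametrises $d$-dimensional matrix representations of $\cA$ with the given determinant, together with a $\Pi$-invariant Lie bracket. Its closed points have residue fields finite over $E$, and each $y\in\cY(\bar E)$ gives a Lie algebra $\g_y$ with a continuous action of $\Pi$.

We claim that $(*_n)$ for $R(\g_y)$ is a constructible condition on $y$. Present $\Pi$ as a quotient of the free profinite group $\hat F$ on $\gamma_1,\dots,\gamma_m$. Let $\g_\cY$ be the universal Lie algebra, and let $\xi$ denote the $md$ coordinates on $\g_\cY^m$. The nilpotent Lie algebra $\g_\cY\ten(\xi)/(\xi)^n$ contains tautological elements $\xi_1,\dots,\xi_m$. Let $M_1$ be the $\cA$-module which they generate, and $M_j$ the span of the $j$-fold brackets of $M_1$. For large $c$, the finite $B$-module
$$
M=\sum_{j<n}l^{-c(j-1)}M_j
$$
is closed under the Campbell--Baker--Hausdorff product. So $M\rtimes\Pi$ is profinite, and there is a continuous cocycle $\hat F\to M$ sending $\gamma_i$ to $\xi_i$.

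The coordinates of its values on $\ker(\hat F\to\Pi)$ generate an ideal in the Noetherian ring $\cO(\cY)[\xi]/(\xi)^n$. At each $y$, this ideal defines the formal scheme of cocycles of $\Pi$ in $\exp\g_y$, modulo $(\xi)^n$. Intersecting that formal scheme with a linear complement to the coboundaries in $\g_y^m$ gives a hull. In $(*_n)$ there are finitely many choices of weights, and the number and degree of the equations are bounded. So $(*_n)$ asks for the solubility of one of finitely many finite systems of polynomial equations and inequations, with coefficients regular on $\cY$. Chevalley's theorem proves the claim.

Semisimplicity of the representation $\g_y$ is also constructible, as is the condition that the elements $T_i$ of Proposition \ref{arith} have Jordan blocks of size at most $\nu+1$. Consider the constructible set on which these two conditions hold and $(*_n)$ fails. Its image in $\Spec B[1/l]$ is constructible and dense, because of the $\g^{(j)}$. By Proposition \ref{dense}, the set contains a point $y$ with $\g_y$ periodic. This contradicts Proposition \ref{arith}.
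\end{proof}
\end{theorem}

\begin{corollary}
If the local monodromy at infinity acts semisimply on $\g$, the hull is defined by equations of degree at most four. For every semisimple $\rho_0:\pi_1(X)\to\GL_n(E)$, it is defined by equations of degree at most $2n+2$.
\begin{proof}
In the first case $\nu=0$. In the second, $\ad\rho_0$ is semisimple, and Jordan blocks in the adjoint representation have size at most $2n-1$.
\end{proof}
\end{corollary}

\section{Representations of the Topological Fundamental Group}\label{top}

Fix a connected normal complex variety $X$, with topological fundamental group $\Gamma$. Let $E$ be any field of characteristic zero, and take $\rho_0:\Gamma\to G(E)$. Define $\nu(\g)$ using loops around the punctures of curves.

\subsection{Normal complex varieties}

\begin{theorem}\label{topmain}
If $\g$ is a semisimple representation of $\Gamma$, the conclusions of Theorem \ref{main} hold for the hull of $\rho_0$.
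\begin{proof}
The bracket on $\g$ and the action of $\Gamma$ are defined over a finitely generated subring of $E$, with fraction field $E_0$. For large $l$, this subring embeds in the ring of integers of a finite extension of $\Q_l$, by Noether normalisation. The action then extends to the profinite completion $\hat\Gamma=\pi_1^{\text{\'et}}(X)$, with the same $\nu$. Cocycles of $\Gamma$ in $\exp(\g\ten\m_A)$ also extend, since they take values in a lattice like $M$ above. So Theorem \ref{main} describes the hull over $\bar\Q_l$, and Lemma \ref{trunc} descends the conclusion to $E_0$.
\end{proof}
\end{theorem}

\subsection{The universal elliptic curve}

The examples use twisted forms of the elliptic polylogarithm of Beilinson and Levin \cite{BL}. Let $\Lambda=\Gamma(3)\subset\SL_2(\Z)$, a free group of rank three with four cusps. Let $\cE\to Y(3)$ be the universal elliptic curve, so that $\pi_1(\cE)=\Z^2\rtimes\Lambda$. Write $H$ for the standard representation of $\SL_2$, $S^j$ for its symmetric powers, and $\kappa:\pi_1(\cE)\to H$ for the cocycle $(v,\gamma)\mapsto v$.

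Fix $\nu\ge2$, and let $\Sigma=\bigoplus_{j\le\nu}S^j$ be the truncated symmetric algebra. Let $\Log^\pm$ be $\Sigma$ with $(v,\gamma)$ acting by $e^{\pm v}\gamma$. Multiplication is a map $\Log^+\ten\Log^-\to\Sigma$, where $\Z^2$ acts trivially on the target.

Let $\chi$ be one of the eight non-trivial characters of $(\Z/3)^2$, regarded as a character of $\pi_1(\cE)$ trivial on $\Lambda$. Then $\chi\ten\Log^\pm$ has no cohomology on the fibres of $\cE$. The residue along the zero section is therefore an isomorphism
$$
\H^1(\cE-0,\chi\ten\Log^\pm)\cong\Sigma^\Lambda=\Cx.
$$

\begin{definition}
Let $\alpha^\pm_\chi$ be the class with residue $1$. For $j\le\nu$, let $\omega_j(\chi)\in\H^2(\cE-0,S^j)$ be the degree $j$ component of $\alpha^+_\chi\cup\alpha^-_{\bar\chi}$.
\end{definition}

\begin{lemma}\label{cusp}
For each $\chi$ and $j$, there is a linear form $\lambda$ on $\H^2(\cE-\cE[2],S^j)$ with
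$$
\lambda(\omega_j(\chi))=(-1)^{j+1}\lambda(\omega_j(\bar\chi))\ne0,\qquad\lambda(\omega_j(\chi'))=0\quad\text{for }\chi'\ne\chi,\bar\chi.
$$
\begin{proof}
Choose a basis $e_1,e_2$ of $\Z^2$ with $\chi(e_1)=1$, and put $\zeta=\chi(e_2)$. Let $T\in\Lambda$ fix $e_1$ and send $e_2$ to $e_2+3e_1$. Restrict $\cE$ to a loop representing $T$. This mapping torus has an infinite cyclic cover $\mathbb T\times\mathbb R$, where $\mathbb T$ is a two-torus with fundamental group $\langle e_1,T\rangle$, and the height is the $e_2$-coordinate. Put $T_\theta=T-3\theta e_1\in\H_1(\mathbb T,\mathbb R)$. The zero section lifts to a circle of class $T_i$ at each integer height $i$.

Apply the $T$-invariant map $\Sigma\to\Cx[s]/s^{\nu+1}$ given by $e_1\mapsto0$, $e_2\mapsto s$. Let $\lambda$ be the coefficient of $s^j$ in the integral over the torus at height $1/4$. If $\chi'\ne\chi,\bar\chi$, then $\chi'(e_1)\ne1$, so $\alpha^+_{\chi'}$ vanishes on this torus.

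The system $\chi\ten\Log^+$ becomes constant of rank one on the cover, with the deck transformation acting by $z=\zeta e^s$. Let $\varphi_i(\theta)$ be the value of $\alpha_\chi^+$ on the class $T_\theta$ in a torus of height between $i$ and $i+1$. It is an affine function of $\theta$. Equivariance, and the residue at height $0$, give
$$
\varphi_0(\theta+1)=z\varphi_{-1}(\theta),\qquad\varphi_0(\theta)-\varphi_{-1}(\theta)=T_\theta\cdot T_0=\pm3\theta.
$$
Therefore
$$
\varphi_0(\theta)=\pm3\left(\frac{z}{z-1}\,\theta+\frac{z}{(z-1)^2}\right).
$$
The same formula holds for $\alpha^-_{\bar\chi}$, with $z^{-1}$ in place of $z$. The cup product on $\mathbb T$ is a determinant, so it is a non-zero constant times
$$
\beta(z)=\frac{z(z+1)}{(z-1)^3}=\Big(z\frac{d}{dz}\Big)^2\frac1{z-1}.
$$
The zeros of $(z\,d/dz)^{j+2}(z-1)^{-1}$ are $0$ and the roots of an Eulerian polynomial, which are real. So the coefficient of $s^j$ in $\beta(\zeta e^s)$ is non-zero. Finally, $\beta(\bar\zeta e^s)=-\beta(\zeta e^{-s})$.
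\end{proof}
\end{lemma}

\subsection{Equations of large degree}

\begin{theorem}\label{degree}
Let $X$ be the smooth affine surface $(\cE-\cE[2])/\pm1$. For each $\nu\ge2$, there are an algebraic group $G/\Q$ and $\rho_0:\Gamma\to G(\Q)$, with $\g$ a semisimple representation and $\nu(\g)=\nu$, having the following property. Over any field of characteristic zero, every presentation of the hull by polynomial equations in $\dim\H^1(X,\g)$ variables contains an equation of degree at least $\nu+2$.
\begin{proof}
The group $\Gamma$ maps onto $\Z^2\rtimes\pm\Lambda$, to which $H$, $\kappa$ and $\Log^\pm$ extend. Let $\sgn$ be the character of the double cover $\tilde X=\cE-\cE[2]$. Fix $\chi$, and let $W=\chi\oplus\bar\chi$, with $-1$ exchanging the basis vectors $w,\bar w$. This is the standard representation of $\fS_3$, so is defined over $\Q$. There is a pairing $W\ten W\to\sgn^{\nu+1}$, rational up to a scalar, with $w\ten\bar w\mapsto1$ and $\bar w\ten w\mapsto(-1)^{\nu+1}$.

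The classes $\alpha^\pm=\alpha^\pm_\chi+\alpha^\pm_{\bar\chi}$ have invariant residues, so they descend to $\H^1(X,W\ten\Log^\pm)$. The degree $\nu$ part of their product is
$$
\omega=\omega_\nu(\chi)+(-1)^{\nu+1}\omega_\nu(\bar\chi)\in\H^2(X,\sgn^{\nu+1}\ten S^\nu),
$$
which is non-zero by Lemma \ref{cusp}.

Let $U=\Q^N$, and put
$$
M^\pm=W\ten\bigoplus_{j\le\nu}(S^j\ten\mathrm{Sym}^jU)\ten U,\qquad Z=\sgn^{\nu+1}\ten S^\nu\ten\mathrm{Sym}^\nu U\ten U\ten U.
$$
Multiplication and the pairing give a bracket $M^+\times M^-\to Z$, making $M^+\oplus M^-\oplus Z$ a two-step nilpotent Lie algebra. The abelian Lie algebra $H\ten U$ acts on it by derivations: by $\pm$ multiplication on $M^\pm$, and trivially on $Z$. Let $\n$ be the semidirect product, let $G=\exp(\n)\rtimes(\SL_2\times\fS_3)$, and let $\rho_0$ be the natural map to $\SL_2\times\fS_3$. Then $\g$ is a semisimple representation, and $\nu(\g)=\nu$.

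We count variables, using the Leray spectral sequence of $\tilde X\to Y(3)$. The cohomology of a fibre with coefficients $\chi$ lies in degree one and has finite monodromy, being given by residues. So $\H^1(X,W\ten S^j)=0$ for $j>0$. Since $\nu\ge2$, we have $\H^1(\tilde X,S^\nu)=\H^1(\Lambda,S^\nu)$, on which $-1$ acts by $(-1)^\nu$. So $\H^1(X,Z)=0$. Hence $r=\dim\H^1(X,\g)$ is $O(N)$.

We count equations over $\Cx$. Let $x,y,z$ be generic vectors of $U$, with $3N$ independent coordinates. Let $A'$ be the polynomial ring on these modulo $\m^{\nu+3}$, and let $A=A'/\m^{\nu+2}$. Take the cocycles $\kappa\ten x$, $\alpha^+\ten y$ and $\alpha^-\ten z$, multiplying the degree $j$ components of the last two by $x^j$. Together they define a deformation over $A'$ with values in $G/Z$.

The $2$-cocycle obstructing a lift to $G$ is homogeneous of degree $\nu+2$. We thus have a deformation of $\rho_0$ over $A$, whose obstruction over $A'$ is
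$$
\pm\,\omega\ten x^\nu\ten y\ten z\in\H^2(X,\g)\ten\m_{A'}^{\nu+2}.
$$
This tensor has rank $N^2\binom{N+\nu-1}{\nu}$. If the hull is $P/J$, all obstructions factor through $(J/\m J)^\vee$, so $\dim J/\m J$ is at least this rank. If $J$ is generated by polynomials of degree at most $D$, it follows that
$$
N^2\binom{N+\nu-1}{\nu}\le\binom{r+D}{D}.
$$
For large $N$, this forces $D\ge\nu+2$.
\end{proof}
\end{theorem}

\begin{corollary}
Fix $l$ and $D$. For all large $p$, there is a representation on a smooth affine surface over $\bar\bF_p$ which satisfies the hypotheses of \cite{Pr} Corollary 2.13, but whose hull is not defined by equations of degree at most $D$ on $\H^1(X,\g)$.
\begin{proof}
Take $\nu>D$, and specialise the example by Lemma \ref{spec}. The sheaf $H$ becomes the Tate module of a family of elliptic curves, while $W$ and $\sgn$ come from a finite cover. Over a field of square cardinality, a constant twist of $H$ is pure of weight $0$. The bracket on $\g$ is $\GL_2\times\fS_3$-equivariant, so $\g$ acquires a pure Weil structure of weight $0$, acting by Lie algebra automorphisms.
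\end{proof}
\end{corollary}

\subsection{Sharpness of the weights}

\begin{theorem}\label{sharp}
For $\nu=0$ and for each $\nu\ge3$, there is a complex representation $\rho_0$ of the fundamental group of a smooth surface, with $\g$ a semisimple representation and $\nu(\g)=\nu$, whose hull $P/J$ satisfies
$$
J\cap\m^{\nu+4}\not\subset\m J.
$$
By \eqref{order}, this hull does not have type $(a,b)$ for any $a$ and any $b<\nu+4$.
\end{theorem}

In each case $J$ will be weighted homogeneous. It suffices to find an element of $J\cap\m^{\nu+4}$ of weight $\nu+4$ which is non-zero at a point satisfying all equations of smaller weight.

\begin{proof}[Proof for $\nu=0$]
Let $\lambda_1,\lambda_2,\lambda_3$ be the forms $z_1,z_2,z_1+z_2$. Let $X$ be the square of an elliptic curve, minus three curves $\lambda_i=c_i$ having no common point. Take $\rho_0$ trivial and $G=\GL_6$. By \cite{GM}, the Maurer--Cartan scheme of Morgan's model \cite{Mo} tensored with $\g$ is a hull, since that model is $\Cx$ in degree $0$. It parametrises linear maps $a,b:\Cx^2\to\g$ and elements $y_i\in\g$ with
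\begin{gather*}
[a_u,a_v]=[b_u,b_v]=0,\qquad[a_u,b_v]=\sum_i\lambda_i(u)\lambda_i(v)y_i,\\
[y_i,a_u]=[y_i,b_u]=0\ \text{ if }\lambda_i(u)=0,\qquad[y_i,y_j]=0.
\end{gather*}
The $\lambda_i^2$ are linearly independent, so the $y_i$ may be eliminated as quadratic forms in $a,b$. The last equations are then quartic, and the others have degree two or three.

Following \cite{CEE}, we use Dunkl operators. Regard the $\lambda_i$ as the positive roots of $\fS_3$, with reflections $s_i$ and norms $\langle\lambda_i,\lambda_i\rangle=2$. On the functions on a free orbit, let $a_u$ be multiplication by $\langle u,\cdot\rangle$, let $b_v=\sum\lambda_i(v)\lambda_i^{-1}s_i$, and let $y_i=s_i$. The $b_v$ commute because the Dunkl operators $\partial_v+cb_v$ commute for all $c$. The other equations of weight less than four are immediate, while $[y_1,y_2]\ne0$.
\end{proof}

\begin{proof}[Proof for $\nu\ge3$]
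Take $X=\cE-0$, $L=\SL_2\times(\Z/3)^2$ and $G=\exp(\n)\rtimes L$, with $\n$ to be chosen. Let $\rho_0$ be the natural map to $L$.

\emph{The equations.} Let $\fu$ be the Lie algebra of the unipotent radical of the completion of $\Gamma$ relative to $L$. Since Levi subgroups are conjugate, the formal scheme of $L$-equivariant homomorphisms $\varphi:\fu\to\g$ near $0$ is a hull.

By the Hodge theory of relative completion (see \cite{Ha2}), $\fu$ is equivariantly isomorphic to the completion of its associated graded for the weight filtration; we count weights positively. The fibration over $Y(3)$ presents this graded algebra as $\p\rtimes\ff$, where:
\begin{itemize}
\item $\p$, which comes from a fibre of $\cE-\cE[3]$, is free on $H$ in weight $1$ and on eigenvectors $t_\chi$ in weight $2$, for $\chi\ne1$;
\item $\ff$ is free on $\bigoplus_j\H^1(\Lambda,S^j)^\vee\ten S^j$, with $(\Z/3)^2$ acting trivially. Cuspidal generators have weight $1$; none has type $S^1$, since $\Lambda$ has no cusp forms of weight three. The generators of weight $k\ge2$ have type $S^{k-2}$, and there are four copies for each $k\ge3$.
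\end{itemize}
Write $\delta_f$ for the derivation by which a generator $f$ of $\ff$ acts on $\p$. The variables of the hull are the coordinates of $\varphi$ on generators, and the equations are
\begin{equation}\label{rel}
[\varphi f,\varphi h]=\varphi(\delta_fh),\qquad h\in H\ \text{ or }\ h=t_\chi.
\end{equation}

Let $a,b$ be a basis of $H$, with $b$ of highest weight. Put $a_i=\ad_b^i(a)$ and $[ij]=[a_i,a_j]$. Let $\epsilon_{2k}$ be the derivation of the free Lie algebra $\bL(H)=\p/(t_\chi)$ which sends $b$ to $a_{2k}$ and kills $[a,b]$. It generates a copy of $S^{2k-2}$.

The outer action of $\ff$ on $\bL(H)$ factors through its surjection onto the corresponding algebra for $\SL_2(\Z)$. There, cuspidal generators act trivially, and the generator of weight $2k$ acts by a non-zero multiple of $\epsilon_{2k}$ (\cite{Ha2} \S15). We may therefore choose the splitting so that the generators of $\ff$ of weight at most $6$ act on $\bL(H)$ as follows: those of weight $4$ by multiples of $\epsilon_4$; those of weight $6$ by multiples of $\epsilon_6$, not all zero; and the rest by zero.

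\emph{The case $\nu=3$.} For $w\ge2$, the largest constituent of $\bL_w(H)$ is a single copy of $S^{w-2}$, generated by $a_{w-1}$. Consider $S^4\subset\bL_6(H)$, and let $\partial$ be the derivation $b\mapsto a$, $a\mapsto0$. The part of $\bL_7(H)$ of degree two in $a$ has basis $[05],[14],[23]$. Its intersection with $[H,S^4]$ is spanned by
$$
[a,a_5]=[05],\qquad[b,\partial a_5]=4[05]+9[14]+5[23].
$$
So $\bL_7(H)/[H,S^4]$ contains no $S^5$, and a single copy $Z$ of $S^3$. The element
$$
\epsilon_6(a)=[05]-[14]+[23]
$$
is non-zero in $Z$.

Let $\n_1$ be the quotient of $\bL(H)\rtimes\bL(S^2\epsilon_4)$ by $S^4\subset\bL_6(H)$, by the kernel of $\bL_7(H)\to Z$, and by everything of weight greater than $7$. Its constituents are $S^j$ with $j\le3$. Define $\varphi_1$ to send $H$ and the weight $4$ generators to their natural images in $\n_1$, and to kill all other generators. It satisfies all equations except those of weight $7$ with values in $Z$.

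If $\n=\n_1$, then $\g$ contains no $S^4$. So $\varphi f$ vanishes identically for $f$ of weight $6$, and these last equations lie in $\m^7$. This settles $\nu=3$.

\emph{The case $\nu\ge4$.} Let $\Xi$ contain one character from each of the four pairs $\{\chi,\bar\chi\}$. Put $H'=H$, $Z'=S^\nu$ and
$$
\n_2=H'\ltimes\Big(\bigoplus_{\chi\in\Xi}(\chi\ten\Sigma\ \oplus\ \bar\chi\ten\Sigma)\oplus Z\oplus Z'\Big).
$$
Here $H'$ is abelian, and acts by multiplication on $\chi\ten\Sigma$ and by minus multiplication on $\bar\chi\ten\Sigma$. The only other bracket is multiplication $(\chi\ten\Sigma)\times(\bar\chi\ten\Sigma)\to S^3\oplus S^\nu=Z\oplus Z'$. Let $\n$ be $\n_1\times\n_2$ with the two central copies of $Z$ identified. Then $\nu(\g)=\nu$.

Let $x$ be the coordinate of $\varphi:H\to H'$. Write $\varphi(t_\chi)=y_\chi\cdot1\in\chi\ten S^0$, and put $\tau_\chi=y_\chi y_{\bar\chi}$.

We have $\varphi(\delta_ft_\chi)=0$ identically. Indeed, if $f$ has weight $k$, this element lies in $\chi\ten S^k$, whereas $f$ does not have type $S^k$. For $h\in H$, the terms of $\delta_fh$ involving the $t_\chi$ survive only in weights $7$ and $\nu+4$. In those weights $[\varphi f,\varphi h]=0$, because $\varphi f$ is zero or lies in $Z'$. So there are four equations of weight $7$ valued in $Z$, and four of weight $\nu+4$ valued in $Z'$, of the form
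$$
x^3\,C_3\tau+F=0,\qquad x^\nu\,C_\nu\tau=0.
$$
Here $C_3$ and $C_\nu$ are constant $4\times4$ matrices, and $F$ is a vector of forms of degree $7$ in the coordinates of $\varphi:H\to\n_1$, with $F(\varphi_1)\ne0$.

Both matrices are invertible. For suppose that $C_j\tau=0$. Setting $x=1$ and $\varphi|_\ff=0$ gives a homomorphism from $\fu$ to the quotient of $\n_2$ by the central summand other than $S^j$, and hence a representation of $\Gamma$. Its $H'$-component spans the weight one part of $\H^1(X,H)$, so we may normalise it to be $\kappa$. After normalising the $t_\chi$, the next components are $y_\chi\alpha_\chi^+$ and $y_{\bar\chi}\alpha^-_{\bar\chi}$. The existence of the central component says that $\sum_{\chi\in\Xi}\tau_\chi\omega_j(\chi)=0$. By Lemma \ref{cusp}, $\tau=0$.

Consequently each $x^\nu\tau_\chi$ lies in $J$, so the components of $x^{\nu-3}F$ lie in $J\cap\m^{\nu+4}$. Now take the point obtained from $\varphi_1$ by setting $x=1$ and choosing the $y_\chi$ with $C_3\tau=-F(\varphi_1)$. Since $\n_1$ commutes with $\n_2$, this point satisfies every equation \eqref{rel} of weight less than $\nu+4$. But $x^{\nu-3}F$ does not vanish there.
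\end{proof}

\begin{remarks}
\begin{enumerate}
\item If $\ad\rho_0$ is semisimple, then $\nu(\g)\ne1$. The Zariski closure of its image is reductive, and has Lie algebra a subquotient of $\g$. By Jacobson--Morozov, a non-trivial unipotent element has a Jordan block of size at least three there. Thus $\nu=2$ is the only value not covered by Theorem \ref{sharp}.
\item These examples are defined over $\bar\Q$, with integral monodromy. By Lemma \ref{spec}, Theorem \ref{main} is equally sharp in all sufficiently large characteristics.
\end{enumerate}
\end{remarks}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{FGKV}
\bibitem[BBT]{BBT} B. Bakker, Y. Brunebarbe, J. Tsimerman. The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms. arXiv:2408.16441.
\bibitem[BL]{BL} A. Beilinson, A. Levin. The elliptic polylogarithm. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2, 1994.
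\bibitem[BH]{BH} W. Bruns, J. Herzog. \emph{Cohen--Macaulay rings}. Cambridge University Press, 1993.
\bibitem[CEE]{CEE} D. Calaque, B. Enriquez, P. Etingof. Universal KZB equations: the elliptic case. Progr. Math. 269, 2009.
\bibitem[Ch]{Ch} G. Chenevier. The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings. LMS Lecture Notes 414, 2014.
\bibitem[dJ1]{dJ1} A. J. de Jong. Smoothness, semi-stability and alterations. \emph{Publ. Math. IH\'ES} 83, 1996.
\bibitem[dJ2]{dJ2} A. J. de Jong. A conjecture on arithmetic fundamental groups. \emph{Israel J. Math.} 121, 2001.
\bibitem[De1]{SGA} P. Deligne. \emph{Cohomologie \'etale} (SGA $4\frac12$). Lecture Notes in Math. 569, 1977.
\bibitem[De2]{Weil2} P. Deligne. La conjecture de Weil II. \emph{Publ. Math. IH\'ES} 52, 1980.
\bibitem[De3]{De} P. Deligne. Finitude de l'extension de $\Q$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie. \emph{Moscow Math. J.} 12, 2012.
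\bibitem[Dr]{Dr} V. Drinfeld. On a conjecture of Kashiwara. \emph{Math. Res. Lett.} 8, 2001.
\bibitem[EK]{EK} H. Esnault, M. Kerz. Density of arithmetic representations of function fields. \emph{\'Epijournal G\'eom. Alg\'ebrique} 6, 2022.
\bibitem[FGKV]{FGKV} E. Frenkel, D. Gaitsgory, D. Kazhdan, K. Vilonen. Geometric realization of Whittaker functions and the Langlands conjecture. \emph{J. Amer. Math. Soc.} 11, 1998.
\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory, K. Vilonen. On the geometric Langlands conjecture. \emph{J. Amer. Math. Soc.} 15, 2002.
\bibitem[Ga1]{Ga1} D. Gaitsgory. On a vanishing conjecture appearing in the geometric Langlands correspondence. \emph{Ann. of Math.} 160, 2004.
\bibitem[Ga2]{Ga2} D. Gaitsgory. On de Jong's conjecture. \emph{Israel J. Math.} 157, 2007.
\bibitem[GM]{GM} W. Goldman, J. Millson. The deformation theory of representations of fundamental groups of compact K\"ahler manifolds. \emph{Publ. Math. IH\'ES} 67, 1988.
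\bibitem[Ha1]{Ha1} R. Hain. Infinitesimal presentations of the Torelli groups. \emph{J. Amer. Math. Soc.} 10, 1997.
\bibitem[Ha2]{Ha2} R. Hain. The Hodge--de Rham theory of modular groups. LMS Lecture Notes 427, 2016.
\bibitem[Har]{Har} G. Harder. Chevalley groups over function fields and automorphic forms. \emph{Ann. of Math.} 100, 1974.
\bibitem[KM]{KM} M. Kapovich, J. Millson. On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties. \emph{Publ. Math. IH\'ES} 88, 1998.
\bibitem[La]{La} L. Lafforgue. Chtoucas de Drinfeld et correspondance de Langlands. \emph{Invent. Math.} 147, 2002.
\bibitem[Le]{Le} L.-C. Lef\`evre. Deformations of representations of fundamental groups of complex varieties. arXiv:1912.04787.
\bibitem[Mo]{Mo} J. Morgan. The algebraic topology of smooth algebraic varieties. \emph{Publ. Math. IH\'ES} 48, 1978.
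\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, K. Wingberg. \emph{Cohomology of number fields}. Second edition, Springer, 2008.
\bibitem[Pr]{Pr} J. P. Pridham. The deformation theory of representations of the fundamental group of a smooth variety. arXiv preprint, January 2004.
\bibitem[Si]{Si} C. Simpson. Higgs bundles and local systems. \emph{Publ. Math. IH\'ES} 75, 1992.
\bibitem[WE]{WE} C. Wang-Erickson. Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings. \emph{Math. Ann.} 371, 2018.
\end{thebibliography}
\end{document}
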